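# Complete passivity and the homogenization closure of magneto-elastodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briane and Casado-Díaz showed that an elastic body in an oscillating magnetic field homogenizes to an equation with a passive nonlocal force acting within a light cone. We determine which forces occur. The condition, which we call *complete passivity*, is a family of energy inequalities with matrix-valued weights. In anisotropic elasticity it characterizes the closure of the set of laws generated by bounded sequences of fields. In planar elasticity it characterizes the bounded laws generated by arbitrary sequences. For the vector wave equation it characterizes the entire homogenization closure, with no assumption on the fields or on the limit. Passivity and finite propagation speed do not suffice: in three dimensions there are passive laws of arbitrarily small speed that no sequence of fields produces in any elastic body.

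## 1. Introduction

### 1.1. The problem and previous results

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a smooth bounded domain and let $Q=(0,T)\times\Omega$. For $u:Q\to\mathbb R^m$ consider

$$\mathcal Lu+B\,\partial_tu=f,\qquad \mathcal Lu:=\partial_t^2u-\operatorname{Div}(A\nabla u),\tag{1.1}$$

with zero Dirichlet and Cauchy data. A *field* $B(t,x)$ is a bounded measurable skew-symmetric matrix. For $m=3$, $Bv=v\times b$ is the Lorentz force.

The constant tensor $A$ is symmetric and nonnegative on $\mathbb R^{m\times N}$. Its acoustic tensor, defined by $A(\xi)p\cdot p'=A(p\otimes\xi):(p'\otimes\xi)$, is positive definite for $\xi\ne0$. This covers linear elasticity ($m=N$, density normalized to one) and the vector wave equation ($A=I$).

Tartar [T2] put forward the program of identifying the nonlocal equations that homogenization generates from local ones. For static elasticity with arbitrary contrast, the closure was found by Camar-Eddine and Seppecher [CS]. For wave equations, nonlocal limits were computed in periodic and almost periodic settings in [CCMM, BC2].

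The most general result I know for (1.1) is that of Briane and Casado-Díaz [BC1, §§4–5]. For a bounded sequence $B_k\overset*\rightharpoonup0$, a subsequence of solutions converges to the solution of

$$\mathcal Lu+\mathcal G\,\partial_tu=f.\tag{1.2}$$

The operator $\mathcal G$ satisfies, for some speed $c$ and the sections $\Omega_t=\{x\in\Omega:|x-\bar x|<c(\bar t-t)\}$ of every backward cone,

$$\|\mathcal Gw(s)\|_{L^2(\Omega_s)}\le C\int_0^s\|w(t)\|_{L^2(\Omega_t)}dt,\qquad \int_0^s\!\!\int_{\Omega_t}\mathcal Gw\cdot w\ge0.\tag{1.3}$$

They also show that static fields bounded in $W^{-1,p}$, $p>N$, increase the mass. These results give necessary conditions, under bounds on the fields. To my knowledge no converse was known.

### 1.2. Definitions

Write $z=(t,x)$, and let $\partial$ and $\operatorname{div}$ be the space-time gradient and divergence. Functions on $Q$ are extended by zero to $W=(-\infty,T)\times\mathbb R^N$. Bold letters denote $n$-tuples, indexed by $a,b$. Let $\mathbb S_n$ be the symmetric $n\times n$ matrices, ordered as quadratic forms. Elements of $\mathbb E_n=\mathbb R^{1+N}\otimes\mathbb S_n$ are written $K=(K^0,\vec K)$. Put
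$$[\mathbf g,\mathbf w]_{ab}=g_a\cdot w_b+g_b\cdot w_a .$$

**Responses.** Let $X$ be the space of $u\in H^1(Q)^m$ that vanish at $t=0$ and on $(0,T)\times\partial\Omega$. A *response* is a bounded linear map $S:L^2(Q)^m\to X$. We write $S_k\rightharpoonup S$ for convergence in the weak operator topology.

The solution operators $S_B$ of (1.1) are bounded uniformly in $B$, because the Lorentz force does no work. Their weak closure is therefore compact and metrizable. We call its elements *attainable*.

Let $X_0=S_0(L^2(Q)^m)$. A response is *regular* if $Sf\in X_0$ for a dense set of $f$. A *law* is a bounded operator $\mathcal G$ on $L^2(Q)^m$ for which (1.2) always has a unique solution $S_{\mathcal G}f\in X_0$. The law is attainable if $S_{\mathcal G}$ is.

**Energy currents.** For $F=(v,E)$ and $F'=(v',E')$ in $\mathbb R^m\times\mathbb R^{m\times N}$ put
$$J(F,F')=\big(v\cdot v'+AE:E',\ -(AE)^Tv'-(AE')^Tv\big)\in\mathbb R^{1+N}.$$
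Set $J(\mathbf F)=(J(F_a,F_b))_{ab}\in\mathbb E_n$, and abbreviate $J(\partial\mathbf u)$ to $J(\mathbf u)$.

For $\zeta=(\tau,\xi)$ let $L(\zeta)=\tau^2I-A(\xi)$. Let $\mathcal K_n\subset\mathbb E_n$ be the convex cone generated by the currents of free plane waves:
$$J(\mathbf p\otimes\zeta),\qquad \zeta\neq0,\quad p_1,\dots,p_n\in\ker L(\zeta).$$
A weight $\Phi\in C^1(\bar Q;\mathbb S_n)$ is *admissible* if $\Phi(T,\cdot)=0$ and $\partial\Phi\cdot K\le0$ on $\bar Q$ for all $K\in\mathcal K_n$.

For isotropic elasticity with pressure-wave speed $c$, and for $A=c^2I$, Lemma 1 shows that $\mathcal K_n$ equals
$$\mathcal K_n^c=\operatorname{cone}\{(1,V)\otimes P:\ |V|\le c,\ P\ge0\}.$$
The condition on $\partial\Phi$ then reads
$$\partial_t\Phi+V\cdot\nabla\Phi\le0\quad\text{as a matrix, for all }|V|\le c.$$

**Definition.** A bounded operator $\mathcal G$ is *completely passive* if
$$\sum_{a,b=1}^n\int_Q\Phi_{ab}\,\mathcal Gw_a\cdot w_b\ge0\tag{1.4}$$
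for all $n$, all $w_a\in L^2(Q)^m$ and all admissible $\Phi$. It is completely passive *at speed $c$* if this holds with $\mathcal K_n^c$ in place of $\mathcal K_n$. A response $S$ is *completely passive* if
$$\int_Q\Phi:[\mathbf f,\partial_t\mathbf u]+\partial\Phi\cdot J(\mathbf u)\ge0,\qquad \mathbf u=S\mathbf f,\tag{1.5}$$
for all $n$, all $\mathbf f$ and all admissible $\Phi$.

The two notions agree for laws, and every completely passive operator is a law (§2). The case $n=1$ of (1.4) already gives the positivity and the domain of dependence in (1.3). The inequalities with $n>1$ are new.

### 1.3. Results

We assume throughout:

**(H)** Either $m\ge3$, or $m=2$ and the matrices $A(\xi)$ do not all commute.

This holds for every elasticity tensor in dimension $N\ge3$, and for isotropic and generic planar ones. It cannot be dropped. If $m=2$ and $A=I$, every $S_B$ commutes with rotations of $\mathbb R^2$, while the completely passive law $\operatorname{diag}(1,0)$ does not.

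Call a sequence $(B_k)$ *subprincipal* if $\mathcal LS_{B_k}f$ is precompact in $H^{-1}_{\rm loc}(W)$ for every $f$. Sequences bounded in $L^\infty$ are subprincipal (§4).

**Theorem A.** *For a regular response $S$, the following are equivalent.*

- *(a) $S$ is completely passive.*
- *(b) $S$ is a strong operator limit of responses, each of which is the weak limit of $S_{B_k}$ for a sequence $(B_k)$ bounded in $L^\infty$.*
- *(c) $S_{B_k}\rightharpoonup S$ for a subprincipal sequence $(B_k)$.*

*The fields can be taken smooth, with $\operatorname{div}_xb=0$ if $N=m=3$. In (b) they can be taken to converge weakly-$*$ to zero.*

Thus the operators of [BC1] are completely passive, and they are dense among all completely passive laws, in the sense that solutions converge in $H^1(Q)$.

Admissible weights satisfy $\partial_t\Phi\le0$. Hence every linear force $g$ with $\int_0^tg\cdot\partial_tu\,ds\ge0$ at each $(t,x)$ is completely passive. In particular, magnetic fields alone produce every bounded nonnegative added mass, every bounded viscous drag and every bounded memory kernel of positive type.

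The next two theorems assume nothing about the sequence of fields.

**Theorem B.** *If $N=2$, a law is attainable if and only if it is completely passive. For isotropic elasticity in any dimension, with pressure-wave speed $c$, laws satisfy*
$$\text{completely passive at speed }c\ \Longrightarrow\ \text{attainable}\ \Longrightarrow\ \text{completely passive at speed }(N-1)c.$$

**Theorem C.** *Let $A=I$ and $m\ge3$. In every dimension $N\geq2$, the weak closure of $\{S_B\}$ is exactly the set of completely passive responses.*

**Theorem D.** *The conditions (1.3) do not characterize attainable laws.*

- *(i) In isotropic planar elasticity with pressure-wave speed $c$, the retarded operator $\partial_t(\partial_t^2-c^2\Delta)^{-1}$ satisfies (1.3) at speed $c$ and is not attainable.*
- *(ii) Let $N=m=3$. For every $c>0$ there is a convolution law that satisfies (1.3) at speed $c$ and is not attainable for any tensor $A$.*

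For elasticity with fields that are not subprincipal, I do not determine the exact set of attainable laws when $N\ge3$, nor the attainable responses that are not given by a law.

The source of the matrix inequalities is that $n$ solutions in the same field obey a matrix-valued conservation law. For the converse, duality turns (1.5) into a hidden energy current. We write this current as the current of finitely many short waves, and then construct a field that drives those waves.

The duality step follows the pattern of Agler's representation theorem [Ag]. The link between local energy densities and sums of squares, used in Theorem D, appears for differential systems in Pillai and Willems [PW].

## 2. Energy currents

For $K\in\mathbb E_n$ and $\alpha\in\mathbb R^n$ put $K[\alpha]=\sum\alpha_a\alpha_bK_{ab}\in\mathbb R^{1+N}$. Let $c(\xi)=\max_{|p|=1}|A^{1/2}(p\otimes\xi)|$, which is a norm on $\mathbb R^N$. Define
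$$\Gamma=\{(e,q):q\cdot\xi\le c(\xi)e\ \ \forall\xi\},\qquad \mathcal M_n=\{K\in\mathbb E_n:K[\alpha]\in\Gamma\ \ \forall\alpha\}.$$

**Lemma 1.**

1. *$\mathcal K_n$ is closed, and $J(\mathbf F)\in\mathcal M_n$ for all $\mathbf F$. In particular $\mathcal K_n\subset\mathcal M_n$.*
2. *$\gamma\otimes P\in\mathcal K_n$ for $\gamma\in\Gamma$ and $P\ge0$.*
3. *There is $\kappa>0$ such that $K\in\mathcal K_n$ whenever $\pm K^j\le\kappa K^0$ for $j=1,\dots,N$. For $A=I$ one can take $\kappa=1/N$. Moreover $\mathcal M_n\subset\mathcal K_n^{c'}$ for some $c'$ depending only on $A$.*
4. *$\mathcal K_n=\mathcal K_n^c$ for isotropic elasticity and for $A=c^2I$.*

*Proof.* The generators with $|\mathbf p|=|\zeta|=1$ form a compact set on which $\operatorname{tr}K^0>0$, so $\mathcal K_n$ is closed. By Cauchy–Schwarz,
$$2|AE:(v\otimes\xi)|\le c(\xi)\big(|v|^2+AE:E\big).$$
This proves (1).

Equality $\vec J\cdot\xi=c(\xi)J^0$ holds for $F=p\otimes(-c(\xi),\xi)$, where $p$ is a top eigenvector of $A(\xi)$. The sections of $\mathcal K_1$ and $\Gamma$ at $e=1$ therefore have the same support function, so $\mathcal K_1=\Gamma$. Taking $p_a=\alpha_ap$ gives (2).

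Both assertions of (3) follow from (2) and the identity, valid for every $\kappa>0$,
$$K=\sum_{j=1}^N\sum_\pm(1,\pm N\kappa e_j)\otimes\frac{K^0\pm K^j/\kappa}{2N}.\tag{2.1}$$

For (4), a generator has components $J^0_{ab}=2\tau^2p_a\cdot p_b$ and $J^j_{ab}=-\tau\,\partial_{\xi_j}A(\xi)p_a\cdot p_b$. The eigenvalues of $A(\xi)$ are $c_i^2|\xi|^2$, with constant multiplicity and $c_i\le c$. The generator is therefore $(1,-c_i^2\xi/\tau)\otimes J^0\in\mathcal K_n^c$. The other inclusion is (2). ∎

In particular $(I,0)$ is an interior point of $\mathcal K_n$ and of its dual cone.

For $\mathbf u\in X_0^n$ we have
$$\operatorname{div}J(\mathbf u)=[\mathcal L\mathbf u,\partial_t\mathbf u]\quad\text{in }W.\tag{2.2}$$
Here $\mathcal L\mathbf u$ is computed in $Q$ and extended by zero. If $\mathcal L\mathbf u\in C_c^\infty(Q)$, then $\mathbf u$ is smooth on $\bar Q$ and (2.2) is a direct computation; the flux vanishes on $\partial\Omega$ because $\partial_t\mathbf u$ does. The general case follows by density.

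By (2.2), the left side of (1.5) for $S_{\mathcal G}$ equals $\int\Phi:[\mathcal G\partial_t\mathbf u,\partial_t\mathbf u]$. Since $\partial_tX_0$ is dense in $L^2$, (1.4) and (1.5) are equivalent for laws.

Suppose $\mathcal G$ satisfies (1.4), and $u\in X_0$ solves $\mathcal Lu+s\mathcal G\partial_tu=f$ with $0\le s\le1$. The weight $T-t$ gives $\|\partial_tu\|_2\le2T\|f\|_2$, and hence $\|\mathcal Lu\|_2\le C\|f\|_2$. By the method of continuity, $\mathcal G$ is a law.

From now on a *measure* means a finite Radon measure on $W$ carried by $\bar Q$. Its total variation is denoted by $\|\cdot\|$.

**Lemma 2.** *Let $H\in L^1(Q;\mathbb E_n)$ and $\sigma\in L^1(Q;\mathbb S_n)$. Then $\int\Phi:\sigma+\partial\Phi\cdot H\ge0$ for all admissible $\Phi$ if and only if*
$$\operatorname{div}(H+K)=\sigma\quad\text{in }W$$
*for some $\mathcal K_n$-valued measure $K$. The same holds for $\mathcal K_n^c$.*

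*Proof.* After a cutoff near $t=T$, the equation is equivalent to
$$\int\Phi:\sigma+\partial\Phi\cdot H=-\int\partial\Phi\cdot dK\qquad\text{for all }\Phi\in C^1(\bar Q;\mathbb S_n)\text{ with }\Phi(T,\cdot)=0.$$
This gives the "if" part.

Conversely, regard the left side as a linear functional on the subspace $\{-\partial\Phi\}$ of $C(\bar Q;\mathbb E_n)$. It is nonnegative on those elements that take values in the dual cone of $\mathcal K_n$. The subspace contains $(I,0)=-\partial((T-t)I)$, an interior point of the cone of all such functions. By Krein's extension theorem the functional has a positive, hence continuous, extension. Riesz's theorem gives $K$. ∎

**Defect currents.** Suppose $S_{B_k}\rightharpoonup S$, and put $\mathbf u^k=S_{B_k}\mathbf f$ and $\mathbf u=S\mathbf f$. Skew-symmetry gives $[B_k\mathbf w,\mathbf w]=0$ for all $\mathbf w$, so
$$\operatorname{div}J(\mathbf u^k)=[\mathbf f,\partial_t\mathbf u^k].\tag{2.3}$$
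Along a subsequence, $J(\mathbf u^k-\mathbf u)$ converges weakly-$*$ to a measure $K$, which we call a *defect current*. It is $\mathcal M_n$-valued, and
$$\operatorname{div}(J(\mathbf u)+K)=[\mathbf f,\partial_t\mathbf u].\tag{2.4}$$
By Lemmas 1(3) and 2, *every attainable law is completely passive at some finite speed.*

**Push-forwards.** For a diffeomorphism $\Xi$ of $\mathbb R^{1+N}$, let $\Xi_*$ be the push-forward of measures and put $\Xi_\#H=\Xi_*(D\Xi\,H)$. Then $\operatorname{div}\Xi_\#H=\Xi_*\operatorname{div}H$. For functions, $(\Xi_\#H)\circ\Xi=D\Xi\,H/|\det D\Xi|$.

Let $\mathsf n\in C_c^\infty(\mathbb R^N)^N$ extend the inner unit normal of $\partial\Omega$. For small $s>0$ put
$$\Xi_s(t,x)=\big(s+(1+s^{1/4})t,\ x+s\,\mathsf n(x)\big).\tag{2.5}$$
This map moves $\bar\Omega$ into $\Omega$. It also preserves $\mathcal K_n$-valued measures. Indeed, for $K\in\mathcal K_n$, Lemma 1(3) gives $D\Xi_sK-K=(s^{1/4}K^0,\,sD\mathsf n\,\vec K)\in\mathcal K_n$.

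## 3. Realizing a hidden current

**Proposition 3.** *Let $\mathbf u\in X_0^n$ and $\mathbf f\in L^2$. Let $K$ be a $\mathcal K_n$-valued measure and $R$ an $\mathbb S_n$-valued measure such that*
$$\operatorname{div}(J(\mathbf u)+K)=[\mathbf f,\partial_t\mathbf u]+R\quad\text{in }W.$$
*For each $\delta\in(0,1)$ there are smooth fields $B_\varepsilon\overset*\rightharpoonup0$, bounded in $L^\infty$, such that every weak limit point $S'$ of $S_{B_\varepsilon}$ as $\varepsilon\to0$ satisfies*
$$\|S'\mathbf f-\mathbf u\|_X\le C(\|R\|+\delta)^{1/2}.$$
*The constant depends only on $A,\Omega,T,n$. If $N=m=3$, the fields can be taken divergence-free.*

*Proof.* **Step 1: smoothing.** Put $\mathbf g=\mathbf f-\mathcal L\mathbf u$ and $\mathbf w=\partial_t\mathbf u$. By (2.2), $\operatorname{div}K=[\mathbf g,\mathbf w]+R$.

Approximate $\mathbf f$ and $\mathcal L\mathbf u$ in $L^2$ by elements of $C_c^\infty(Q)$. Push $K$ forward by $\Xi_s$, and mollify at a scale much smaller than $s$. These two operations converge strongly to the identity on $L^1$, and they do not increase total variation. At the cost of adding $\delta$ to $\|R\|$, we may therefore assume:

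- $\mathbf u,\mathbf g,K,R$ are smooth on $\bar Q$;
- $\mathbf g,K,R$ vanish near $t=0$ and near $\partial\Omega$.

Choose $\varrho\in C_c^\infty(\Omega)$ with $\varrho\ge\int_0^T|R|\,dt$ and $\int\varrho\le\|R\|+\delta$. The smooth function
$$K'=K+\Big((\varrho+\delta)I-\int_0^tR\,ds,\ 0\Big)$$
takes values in the interior of $\mathcal K_n$.

Near any $z_0\in\bar Q$, $K'$ is a combination of finitely many fixed generators with smooth positive coefficients. To see this, take generators $G_i$ that form a basis of $\mathbb E_n$. For small $\epsilon_0>0$, the element $K'(z_0)-\epsilon_0\sum G_i$ is a finite sum of generators. Expand $K'(z)-K'(z_0)$ in the basis $(G_i)$.

Let $\chi\in C_c^\infty(\Omega;[0,1])$ equal $1$ on the spatial supports of $\mathbf g,K,\varrho$, and put $\tilde K=\chi^2K'$. A partition of unity by squares gives a finite sum
$$\tilde K=\sum_r\theta_r(z)^2J(\mathbf p_r\otimes\zeta^r),\qquad L(\zeta^r)\mathbf p_r=0,$$
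with smooth $\theta_r$ supported in $[0,T]\times\operatorname{supp}\chi$. By construction,
$$\operatorname{div}\tilde K=[\mathbf g,\mathbf w]\ \text{ in }Q,\qquad\int_\Omega\operatorname{tr}\tilde K^0(0,x)\,dx\le C(\|R\|+\delta).\tag{3.1}$$

**Step 2: phases and profiles.** We use a multiphase expansion, as in geometric optics [JMR].

Fix pairwise nonparallel vectors $\xi^1,\xi^2,\xi^3\in\mathbb R^N$. If $m=2$, choose them so that $A(\xi^1)$ and $A(\xi^2)$ do not commute. For $d=1,2,3$ let $(p_{d,i})_{i\le m}$ be an eigenbasis of $A(\xi^d)$, with eigenvalues $\tau_{d,i}^2$.

Choose pairwise nonparallel covectors $\zeta_\ell=(\tau_\ell,\xi_\ell)$, $1\le\ell\le q$, representing the lines spanned by the $\zeta^r$ and the $(\tau_{d,i},\xi^d)$. For $k\in\mathbb Z^q$ put $\zeta(k)=(\tau(k),\xi(k))=\sum k_\ell\zeta_\ell$. After rescaling the $\zeta_\ell$ we may assume
$$\det L(\zeta(k))\ne0\quad\text{whenever $k$ has at least two nonzero entries.}\tag{3.2}$$
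Indeed, for such $k$ the polynomial $(s_\ell)\mapsto\det L(\sum k_\ell s_\ell\zeta_\ell)$ is not zero, because every plane contains a nonzero covector with $\tau=0$. Almost every rescaling works. In particular $\zeta(k)\ne0$ for $k\ne0$. Rescale the $\mathbf p_r$ so that $\zeta^r=\zeta_{\ell(r)}$.

Let $y\in\mathbb T^q$, and let $\langle\cdot\rangle$ be the mean in $y$. A superscript $\varepsilon$ denotes the substitution $y_\ell=\zeta_\ell\cdot z/\varepsilon$. For trigonometric polynomials $h$ in $y$ with smooth coefficients, $h^\varepsilon\rightharpoonup\langle h\rangle$.

A *mode* is a pair $(\ell,j)$ with $j\ge1$, and stands for $\cos(jy_\ell)$. Give each $r$ a mode $(\ell(r),j_r)$. Give each triple $(a,d,i)$ a *private* mode $(\ell,j)$ with $\zeta_\ell\parallel(\tau_{d,i},\xi^d)$. Choose all these modes distinct. Put
$$\mathbf U=\sqrt2\sum_r\theta_r\,\mathbf p_r\,\frac{\sin(j_ry_{\ell(r)})}{j_r},\qquad U'_a=\eta\,\chi_1(x)\sum_{d,i}p_{d,i}\frac{\sin(jy_\ell)}{j\tau_\ell}.$$
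In the second sum, $(\ell,j)$ is the private mode of $(a,d,i)$. The function $\chi_1\in C_c^\infty(\Omega)$ equals $1$ near $\operatorname{supp}\chi$, and $\eta>0$ is small. The private waves provide a nondegeneracy like that of Nash's free maps [Na].

The velocity profiles are
$$\mathbf v_0=\mathbf w+\sum_\ell\tau_\ell\partial_{y_\ell}\mathbf U,\qquad\mathbf v=\mathbf v_0+\sum_\ell\tau_\ell\partial_{y_\ell}\mathbf U'.$$
All polarizations lie in $\ker L(\zeta_\ell)$. Hence $\mathcal L(\varepsilon\mathbf U^\varepsilon)=(\mathcal L_1\mathbf U)^\varepsilon+O(\varepsilon)$, where $\mathcal L_1\mathbf U$ is a combination of the $\cos(j_ry_{\ell(r)})$ with smooth coefficients. The same holds for $\mathbf U'$, with $\mathcal L_1\mathbf U'=O(\eta)$. Fix $\eta$ so small that $|\mathcal L_1\mathbf U'|\le\delta$ and $|\partial(\varepsilon\mathbf U'^{\,\varepsilon})|\le\delta$ for $\varepsilon\le1$.

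Let $\mathcal R\subset L^2(\mathbb T^q)^m$ be the closed span of the constants and the functions $p\cos(jy_\ell)$ with $p\in\ker L(\zeta_\ell)$. Let $\Pi$ be the orthogonal projection onto $\mathcal R$, and put $\mathbf h=\Pi(\mathbf g-\mathcal L_1\mathbf U)$.

We have $J(\varepsilon\mathbf U^\varepsilon)\rightharpoonup\tilde K$. Passing to the limit in the pointwise identity (2.2) for $\varepsilon\mathbf U^\varepsilon$ gives $\operatorname{div}\tilde K=\langle[\mathcal L_1\mathbf U,\mathbf v_0]\rangle$. Since $\mathbf h$ has no private modes and $\mathbf v_0\in\mathcal R^n$, (3.1) yields
$$\langle[\mathbf h,\mathbf v]\rangle=[\mathbf g,\mathbf w]-\operatorname{div}\tilde K=0.\tag{3.3}$$

**Step 3: energy balance is the only obstruction.** Let $\mathcal B$ be the span of the functions $\beta\cos(k\cdot y)$, with $k\ne0$ and $\beta$ skew. In the divergence-free case, allow only $\beta v=v\times(\xi(k)\times\alpha)$ with $\alpha\in\mathbb R^3$.

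*Claim. At each point $z$ with $\chi_1=1$, $\mathbf h$ lies in the closure of $\{\Pi(B\mathbf v):B\in\mathcal B\}$.*

Let $\boldsymbol\psi\in\mathcal R^n$ be orthogonal to this subspace. We show that $\psi_a=\sum_bs_{ab}v_b$ for a constant symmetric matrix $s$. By (3.3), $\boldsymbol\psi$ is then orthogonal to $\mathbf h$, which proves the claim.

Put $Z=\sum_a\psi_a\wedge v_a$. Orthogonality says that $\hat Z(k)=0$ for $k\ne0$. In the divergence-free case it says only that $\hat Z(k)\times\xi(k)=0$, where $\wedge$ is identified with the cross product.

Take modes $\mu=(\ell,j)$ and $\nu=(\ell',j')$ with $\xi_\ell\nparallel\xi_{\ell'}$. The function $Z$ is even in each variable, so its Fourier coefficients at $je_\ell+j'e_{\ell'}$ and $je_\ell-j'e_{\ell'}$ coincide. The vectors $j\xi_\ell\pm j'\xi_{\ell'}$ are independent, so this coefficient vanishes in both cases. Writing mode coefficients as superscripts,
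$$\sum_a\big(\psi_a^\mu\wedge v_a^\nu+\psi_a^\nu\wedge v_a^\mu\big)=0.\tag{3.4}$$

Define matrices $M^d_{ba}$ by $M_{ba}^d\,p_{d,i}=\psi_b^{(a,d,i)}$. By the definition of $\mathcal R$, they commute with $A(\xi^d)$. Apply (3.4) to the private modes $(a,d,i)$ and $(b,d',i')$. We obtain
$$M_{ba}^d\,p\wedge p'=p\wedge M_{ab}^{d'}\,p'\qquad(p,p'\in\mathbb R^m,\ d\ne d').\tag{3.5}$$
This identity determines $M_{ba}^d$ from $M_{ab}^{d'}$. Since there are three values of $d$, the matrix $M_{ba}=M^d_{ba}$ is independent of $d$. It is scalar:

- If $m\ge3$, wedging (3.5) with $p$ gives $p\wedge M_{ba}p\wedge p'=0$ for all $p'$. So every vector is an eigenvector.
- If $m=2$, it commutes with two noncommuting symmetric $2\times2$ matrices.

Thus $M_{ba}=\eta s_{ba}I$, and (3.5) shows that $s$ is symmetric.

Subtract $\sum_bs_{ab}v_b$ from $\psi_a$. This leaves $Z$ unchanged and removes all private coefficients of $\boldsymbol\psi$. Given any mode $\mu=(\ell,j)$, choose $d$ with $\xi^d\nparallel\xi_\ell$. Then (3.4) with $\nu=(a,d,i)$ gives $\psi_a^\mu\wedge p_{d,i}=0$ for every $i$, so $\psi_a^\mu=0$.

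Hence $\boldsymbol\psi$ is constant. The coefficient of $Z$ at the mode $(a,d,i)$ is now $\eta\,\psi_a\wedge p_{d,i}$. For every $i$ it vanishes, or in the divergence-free case is parallel to $\xi^d$. Either way $\psi_a=0$. The claim is proved.

**Step 4: the field.** Outside $\operatorname{supp}\chi$ we have $\mathbf h=0$. The claim, continuity in $z$ and a partition of unity therefore give a function $B(z,y)$ with
$$\sup_z\|\Pi(B\mathbf v)-\mathbf h\|_{L^2(\mathbb T^q)}\le\delta.$$
It is a finite combination of elements of $\mathcal B$, with smooth coefficients vanishing near $\partial\Omega$.

Put $B_\varepsilon=B^\varepsilon$. In the divergence-free case, replace each term $(\xi(k)\times\alpha(z))\cos(\zeta(k)\cdot z/\varepsilon)$ by $\operatorname{curl}_x\big(\varepsilon\alpha(z)\sin(\zeta(k)\cdot z/\varepsilon)\big)$. This changes $B_\varepsilon$ by $O(\varepsilon)$.

The residual $\mathbf e=\mathbf g-\mathcal L_1(\mathbf U+\mathbf U')-B\mathbf v$ satisfies $\|\Pi\mathbf e\|_{L^2(\mathbb T^q)}\le2\delta$. Moreover $(I-\Pi)\mathbf e$ is a finite sum $\sum_{k\ne0}\mathbf e_k(z)\cos(k\cdot y)$. By (3.2) and the definition of $\Pi$, each $\mathbf e_k$ lies in the range of $L(\zeta(k))$. With $L^+$ the pseudo-inverse, put
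$$\mathbf U''=-\sum_kL(\zeta(k))^+\mathbf e_k\cos(k\cdot y),\qquad\mathbf u_\varepsilon=\mathbf u+\varepsilon(\mathbf U+\mathbf U')^\varepsilon+\varepsilon^2(\mathbf U'')^\varepsilon.$$
Then $\mathbf u_\varepsilon$ vanishes on $\partial\Omega$, converges weakly to $\mathbf u$ in $H^1(Q)$, and satisfies
$$(\mathcal L+B_\varepsilon\partial_t)\mathbf u_\varepsilon=\mathbf f-(\Pi\mathbf e)^\varepsilon+O(\varepsilon).$$
By (3.1), its initial energy is at most $C(\|R\|+\delta)+o(1)$. The constant in the energy estimate does not depend on the field, so
$$\limsup_{\varepsilon\to0}\|S_{B_\varepsilon}\mathbf f-\mathbf u_\varepsilon\|_{H^1(Q)}\le C(\|R\|+\delta)^{1/2}.$$
Weak lower semicontinuity of the norm finishes the proof. ∎

## 4. Proof of Theorem A

We use Tartar's quadratic theorem [T1].

> Let $\mathcal A$ be a homogeneous first-order operator with constant coefficients, and let $\mathsf q$ be a quadratic form that is nonnegative on $\bigcup_{\zeta\ne0}\ker\mathcal A(\zeta)$. If $G_k\rightharpoonup0$ in $L^2_{\rm loc}$ and $\mathcal AG_k$ is precompact in $H^{-1}_{\rm loc}$, then every weak-$*$ limit of $\mathsf q(G_k)$ is a nonnegative measure.

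We apply it to the operator
$$\mathcal A(v,E)=\big(\operatorname{curl}_{t,x}(v,E),\ \partial_tv-\operatorname{Div}AE\big),\tag{4.1}$$
acting on each entry of a tuple. The kernel of $\mathcal A(\zeta)$ consists of the $\mathbf p\otimes\zeta$ with $L(\zeta)\mathbf p=0$.

**(a)⇒(b).** Take a dense sequence $(f_a)$ with $Sf_a\in X_0$. For each $n$, apply Lemma 2 to $f_1,\dots,f_n$, and then Proposition 3 with $R=0$. This gives a limit $S^n$ of a bounded sequence with $\|S^nf_a-Sf_a\|_X\le1/n$ for $a\le n$. The $S^n$ are uniformly bounded, so $S^n\to S$ strongly.

**(b)⇒(c).** For $u\in X_0$, the multiplier $(\mathsf n\cdot\nabla)u$ gives the classical Rellich estimate (cf. [Li])
$$\int_0^T\!\!\int_{\partial\Omega}A(\mathsf n)\partial_{\mathsf n}u\cdot\partial_{\mathsf n}u\le C\|\mathcal Lu\|^2_{L^2(Q)}.$$
For bounded $(B_k)$, the distribution $\mathcal LS_{B_k}f$ on $W$ is therefore the sum of a bounded sequence in $L^2(Q)$ and a surface term bounded in $L^2((0,T)\times\partial\Omega)$. Both are precompact in $H^{-1}_{\rm loc}(W)$. So bounded sequences are subprincipal.

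Now let $S^j\to S$ strongly, where $S_{B^j_k}\rightharpoonup S^j$ for bounded sequences $(B^j_k)_k$. In $H^{-1}_{\rm loc}(W)$ we have $\mathcal LS_{B_k^j}f\to\mathcal LS^jf$ as $k\to\infty$, and $\mathcal LS^jf\to\mathcal LSf$ as $j\to\infty$. Take a diagonal sequence for a countable dense set of $f$. By the uniform bound on $S_B$, it satisfies (c).

**(c)⇒(a).** Let $\lambda$ be a linear form on $\mathbb E_n$ that is nonnegative on $\mathcal K_n$. Apply Tartar's theorem with $\mathsf q=\lambda\circ J$ and $G_k=\partial(\mathbf u^k-\mathbf u)$. It gives $\lambda(K)\ge0$ for every defect current $K$. So $K$ is $\mathcal K_n$-valued, and (2.4) and Lemma 2 give (a). ∎

## 5. Arbitrary fields in elasticity: proof of Theorem B

Sufficiency follows from Theorem A. For necessity, we split a defect current into a concentration part and an oscillation part. Put
$$\Lambda=\Big\{K\in\mathbb E_n:\ \zeta\cdot K:=\sum_{i=0}^N\zeta_iK^i=0\text{ for some }\zeta\ne0\Big\}.$$

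The next lemma is a version of the vanishing mass theorem, conjectured by Bouchitté and proved by Gennaioli and Rindler [GR] using the heat flow. We give a direct proof of the form we need.

**Lemma 4.** *Let $\lambda$ be a linear form that is nonnegative on $\mathcal M_n\cap\Lambda$. On a fixed flat torus of dimension $1+N$, let $H$ be $\mathcal M_n$-valued. Let $\mu\ge1+|H|+|\operatorname{div}H|$ with $\int\mu\le C_0$. Then for $0<\gamma\le\frac12$,*
$$\int(1-\mu^{-\gamma})\lambda(H)\ge-\omega(\gamma),$$
*where $\omega$ is independent of $H$ and $\mu$, and $\omega(\gamma)\to0$ as $\gamma\to0$.*

*Proof.* Evolve $H$ and $\mu$ by the heat equation for $0\le s\le1$. This preserves the hypotheses. Put $M=H/\mu$ and $\zeta=\partial\log\mu$. Integration by parts gives
$$\frac d{ds}\int\frac{|H|^2}\mu=-2\int\mu|\partial M|^2,\qquad\frac d{ds}\int\mu^{1-\gamma}=\gamma(1-\gamma)\int\mu^{1-\gamma}|\zeta|^2.$$
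Hence
$$\int_0^1\!\!\int\mu|\partial M|^2\le C_0,\qquad\gamma\int_0^1\!\!\int\mu^{1-\gamma}|\zeta|^2\le2C_0.\tag{5.1}$$
In the same way, $I(s)=\int(1-\mu^{-\gamma})\lambda(H)$ satisfies
$$-I'(s)=\gamma(1-\gamma)\int\mu^{1-\gamma}\lambda(M)|\zeta|^2+2\gamma\int\mu^{1-\gamma}\zeta\cdot\partial\big(\lambda(M)\big).\tag{5.2}$$

The values of $M$ lie in a fixed compact subset of $\mathcal M_n$. By compactness, for each $\delta>0$,
$$\lambda(M)|\zeta|^2\ge-\delta|\zeta|^2-C_\delta|\zeta\cdot M|^2.$$
Also $\zeta\cdot M=\mu^{-1}\operatorname{div}H-\operatorname{div}M$, so $|\zeta\cdot M|\le1+C|\partial M|$.

At $s=1$ the function $\mu$ is uniformly bounded, so $|I(1)|\le C\gamma$. Integrate (5.2) and use (5.1). This gives $I(0)\ge-C\delta-C'_\delta\gamma-C\sqrt\gamma$, and $\delta$ is arbitrary. ∎

**Proposition 5.** *Let $S_{B_k}\rightharpoonup S_{\mathcal G}$ for a law $\mathcal G$, and let $K$ be a defect current. If a linear form $\lambda$ is nonnegative on $\mathcal K_n$ and on $\mathcal M_n\cap\Lambda$, then $\lambda(K)\ge0$.*

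*Proof.* By the biting lemma, along a subsequence there are sets $E_k=\{|\partial\mathbf u^k|>R_k\}$, with $R_k\to\infty$, such that $\mathbf F_k=(1-1_{E_k})\partial\mathbf u^k$ has equi-integrable squares. Note that $\mathbf F_k-\partial\mathbf u^k\to0$ in $L^1$. Fix $\chi\in C_c^\infty(W)$, and embed its support and $\bar Q$ in a large torus.

**Step 1: concentrations.** Apply Lemma 4 to
$$H_k=\chi^2J(\mathbf u^k),\qquad\mu_k=1+|H_k|+|\operatorname{div}H_k|+|\partial\mathbf u^k|^2.$$
The $\mu_k$ are bounded in $L^1$ by (2.3). On $E_k$ we have $\mu_k^{-\gamma}\le R_k^{-2\gamma}\to0$. Off $E_k$ the $H_k$ are equi-integrable, and $\int(1-\mu_k^{-\gamma})\le C\gamma$. Letting $k\to\infty$ and then $\gamma\to0$ gives
$$\liminf_k\int_{E_k}\chi^2\lambda(J(\mathbf u^k))\ge0.\tag{5.3}$$

**Step 2: probing the field.** Let $u^k$ be one entry of $\mathbf u^k$, and let $p\in\mathbb R^m$. The momentum current $P^k=J(\partial u^k,(p,0))$ satisfies $\operatorname{div}P^k=p\cdot\mathcal Lu^k$ as distributions on $W$. We claim:

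$(*)$ *For every $\delta>0$ there are $Y^k$, with $Y^k$ and $\operatorname{div}Y^k$ bounded in $L^1(W)$, such that $\limsup_k\|P^k-Y^k\|_{L^1}\le\delta$.*

Take $\varphi\in C_c^\infty(\Omega;[0,1])$ and a small $h>0$. Take $O(1/h)$ smooth functions $\vartheta_i(t)$, supported in intervals $I_i$ of length at most $2h$ with bounded overlap. We require $\vartheta_i(0)=0$ and $\sum\vartheta_i^2\le1$, with equality on $[h,T]$. Put
$$\phi_i=\varphi(x)\,p\int_0^t\vartheta_i,\qquad\phi_i^k=S_{B_k}(\mathcal L\phi_i+\mathcal G\partial_t\phi_i).$$
Then $\phi_i^k\rightharpoonup\phi_i$. By the energy identity,
$$\int_\Omega J^0(\phi_i^k)(t)\,dx\longrightarrow\int_\Omega J^0(\phi_i)(t)\,dx+2\int_0^t\!\!\int_\Omega\mathcal G\partial_t\phi_i\cdot\partial_t\phi_i,$$
boundedly in $t$. The last term is $O(h)$ because $\mathcal G$ is bounded. Integrating over $I_i$ gives
$$\limsup_k\|\partial(\phi_i^k-\phi_i)\|_{L^2(I_i\times\Omega)}\le Ch.$$

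Set $Y^k=\sum_i\vartheta_iJ(\partial u^k,\partial\phi_i^k)$. Its divergence is bounded in $L^1$ by (2.3). We have $\|\partial u^k\|_{L^2(I_i\times\Omega)}\le Ch^{1/2}$, and $\partial\phi_i=(\vartheta_i\varphi p,0)+O(C_\varphi h)$. Therefore
$$\limsup_k\|P^k-Y^k\|_{L^1}\le C\|1-\varphi\|_{L^2(\Omega)}+C_\varphi h+Ch^{1/2}.$$
Choosing first $\varphi$ and then $h$ proves $(*)$.

**Step 3: oscillations.** Put $G_k=\chi(\mathbf F_k-\partial\mathbf u)$, so that $G_k\rightharpoonup0$ in $L^2$. With $\mathcal A$ as in (4.1), the Calderón–Zygmund operator $\mathcal Z=(1-\Delta_{t,x})^{-1/2}\mathcal A$ is bounded on $L^2$ and $L^4$, and is of weak type $(1,1)$.

By $(*)$, for large $k$ the distribution $\mathcal AG_k$ is the sum of three terms:

- a fixed element of $H^{-1}$;
- a bounded sequence in $L^1$;
- first derivatives of functions of $L^1$ norm at most $C\delta$.

The operator $(1-\Delta_{t,x})^{-1/2}$ is compact on $L^1$ of the torus, and $\delta$ is arbitrary. So $(\mathcal ZG_k)$ is precompact for convergence in measure.

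By equi-integrability, $G_k$ is the sum of a sequence bounded in $L^4$ and a sequence arbitrarily small in $L^2$. The same then holds for $\mathcal ZG_k$. By Vitali's theorem $(\mathcal ZG_k)$ is precompact in $L^2$; that is, $(\mathcal AG_k)$ is precompact in $H^{-1}$.

Tartar's theorem now gives $\liminf_k\int\chi^2\lambda(J(\mathbf F_k))\ge\int\chi^2\lambda(J(\mathbf u))$. Adding (5.3) gives $\int\chi^2\,d\lambda(K)\ge0$. ∎

**End of the proof of Theorem B.** Let $K\in\mathcal M_n\cap\Lambda$. For some $\zeta=(\tau,\xi)\neq0$, all the vectors $K[\alpha]$ lie in $\Gamma\cap\zeta^\perp$.

If $N=2$, this pointed cone has dimension at most two. It is therefore generated by linearly independent vectors $\gamma_i$. Hence $K=\sum\gamma_i\otimes P_i$ with $P_i\ge0$, and $K\in\mathcal K_n$.

In the isotropic case, $\Gamma\cap\zeta^\perp$ is either zero or the cone over a ball $\{V_0+V:V\perp\xi,\ |V|\le r\}$, where $V_0\parallel\xi$ and $|V_0|^2+r^2=c^2$. Apply (2.1) in the $N-1$ coordinates of $\xi^\perp$, with $\kappa=r$; the case $r=0$ is immediate. This represents $K$ with velocities $V_0\pm(N-1)re_j$, so $K\in\mathcal K_n^{(N-1)c}$.

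By Proposition 5, every defect current takes values in $\mathcal K_n$ in the first case, and in $\mathcal K_n^{(N-1)c}$ in the second. Now apply (2.4) and Lemma 2. ∎

## 6. The full closure: proof of Theorem C

Let $A=I$. For *every* $\mathbf p$ and $\zeta$,
$$J(\mathbf p\otimes\zeta)=(\tau^2+|\xi|^2,-2\tau\xi)\otimes(p_a\cdot p_b)_{ab}\in\mathcal K_n.$$
Tartar's theorem with the curl constraint alone shows that every defect current is $\mathcal K_n$-valued. Thus attainable responses are completely passive.

For the converse we must smooth $\mathbf u$. Mollification creates a current that is small in $L^1$ but need not lie in $\mathcal K_n$. We repair it by slowing down time in some places and supplying a little energy in the others. The function $\theta$ below is a width function in the spirit of Alberti, Csörnyei and Preiss [ACP].

**Lemma 6.** *Let $\Sigma\subset\mathbb R\times\Omega$ be compact, $0<\delta<1$ and $a_0>0$. There is a constant $C_1$ with the following property. For every continuous $r\ge0$ supported in $\Sigma$, there are a smooth function $\theta:\mathbb R^{1+N}\to[0,\delta]$ and a bounded divergence-free vector field $Y$ supported in $\mathbb R\times\bar\Omega$, such that*
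$$(1+\delta)|\nabla\theta|\le\partial_t\theta,\qquad|\vec Y|\le(1+\delta)Y^0,\qquad\int Y^0(t,x)\,dx\le C_1\|r\|_{L^1}+\delta,$$
*and at every point either $Y^0\ge r$ or $\partial_t\theta\ge a_0$.*

*Proof.* A *path* is a $(1+\delta)$-Lipschitz map $\gamma:\mathbb R\to\mathbb R^N$. Let $d=\operatorname{dist}(\Sigma,\mathbb R\times\partial\Omega)$. Cover the time projection of $\Sigma$ by $M$ intervals of length $d/4$. Fix $0<h<d/6$ and $\varepsilon>0$.

We choose paths inductively. Given $\gamma_1,\dots,\gamma_k$, define the open set
$$E_k=\big\{(t,x):\ \varepsilon\,\#\{i\le k:|x-\gamma_i(t)|\le2h\}<r(t,x)\big\}.$$
Stop if no path spends more than time $\delta/a_0$ in $E_k$. Otherwise some path spends more than time $\delta/(a_0M)$ in $E_k$ during one of the $M$ intervals. Make it constant before and after that interval, and call it $\gamma_{k+1}$. It stays in $\Omega$, at distance at least $d/2$ from $\partial\Omega$.

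Put $r_h(t,x)=\max_{|x'-x|\le h}r(t,x')$. For fixed $(t,x)$, count the indices $i\le k$ with $(t,\gamma_i(t))\in E_{i-1}$ and $|x-\gamma_i(t)|\le h$. If $i$ is the last of them, the earlier ones give points within $2h$ of $\gamma_i(t)$. So the count is at most $1+r_h(t,x)/\varepsilon$, and it is zero off $\operatorname{supp}r_h$. Integration gives
$$k\,\frac{\delta}{a_0M}\,\omega_Nh^N\le|\operatorname{supp}r_h|+\frac{\|r_h\|_{L^1}}\varepsilon,\tag{6.1}$$
where $\omega_N$ is the volume of the unit ball. The process therefore stops at some $k$. Put
$$Y=\varepsilon1_\Omega(x)(1,0)+\varepsilon\sum_{i\le k}1_{\{|x-\gamma_i(t)|<3h\}}\,(1,\gamma_i'(t)).$$
This field is divergence-free. For small $h$ and $\varepsilon$, (6.1) gives the mass bound with $C_1=3^Na_0M/\delta$. Since $Y^0$ is lower semicontinuous, $\Sigma'=\Sigma\cap\{Y^0\le r\}$ is a compact subset of $E_k$.

Define
$$\theta_0(t,x)=a_0\sup\Big\{\big|\{s\le t:(s,\gamma(s))\in E_k\}\big|:\ \gamma\text{ a path with }\gamma(t)=x\Big\}\in[0,\delta].$$
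This function is nondecreasing along an open cone of directions, and is therefore measurable. Prolonging paths by segments shows that, for $|V|\le1+\delta$,
$$(\partial_t+V\cdot\nabla)\theta_0\ge a_01_{E_k}$$
in distributions. A sufficiently fine mollification $\theta$ of $\theta_0$ satisfies the gradient bound, and has $\partial_t\theta\ge a_0$ on $\Sigma'$. ∎

Now let $S$ be completely passive, $\mathbf f\in C_c^\infty(Q)$ and $\mathbf u=S\mathbf f$. Lemma 2 gives a $\mathcal K_n$-valued measure $K$ satisfying (2.4). Fix $\delta\in(0,1)$.

**Step 1: moving off the boundary.** With $\Xi_s$ as in (2.5), put $\mathbf u_1=(1-s^{1/2})^{1/2}\,\mathbf u\circ\Xi_s^{-1}$. Let $P_t$ and $P_x$ be the Gram matrices of the tuples $\partial_t\mathbf u$ and $\nabla\mathbf u$. The difference $\Theta=(\Xi_{s\#}J(\mathbf u)-J(\mathbf u_1))\circ\Xi_s$ has components
$$\Theta^0=\Big(1-\frac{1-s^{1/2}}{(1+s^{1/4})^2}\Big)P_t+s^{1/2}P_x,\qquad\Theta^j=\frac{s^{1/2}}{1+s^{1/4}}J^j(\mathbf u),$$
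up to errors lying between $\pm Cs(P_t+P_x)$.

For small $s$ we get $\Theta^0\ge\frac12(s^{1/4}P_t+s^{1/2}P_x)$. Since $\pm s^{1/2}J^j(\mathbf u)\le s^{3/8}P_t+s^{5/8}P_x$, it follows that $\pm\Theta^j\le Cs^{1/8}\Theta^0$. So $\Theta\in\mathcal K_n$ by Lemma 1(3). Hence
$$\operatorname{div}(J(\mathbf u_1)+K_1)=\Xi_{s*}[\mathbf f,\partial_t\mathbf u]\quad\text{for }t<T+s,$$
where $K_1$ is $\mathcal K_n$-valued. All terms are supported in $\{t\ge s\}$, over a compact subset of $\Omega$.

**Step 2: mollification.** Let $\rho$ be a nonnegative mollifier of small radius. Put
$$\mathbf u_2=\rho*\mathbf u_1,\qquad K_2=\rho*K_1,\qquad Z=\rho*J(\mathbf u_1)-J(\mathbf u_2).$$
The value $Z(z)$ is an average of $J(\partial\mathbf u_1(z')-\partial\mathbf u_2(z))$ over $z'$, so $Z\in\mathcal M_n$. Also $Z\to0$ in $L^1(\{t<T+s/2\})$ as the radius tends to zero.

Choose first $s$ and then the radius small. Then $\|\mathbf u_2-\mathbf u\|_{L^2(Q)}\le\delta$, and
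$$\operatorname{div}(J(\mathbf u_2)+K_2+Z)=[\mathbf f,\partial_t\mathbf u_2]+R_2\ \text{ in }W,\qquad\|R_2\|\le\delta.$$

Apply Lemma 6 with $a_0=2N/\delta$ and $r=N|Z^0|/\delta$, cut off continuously between times $T$ and $T+s/2$. The set $\Sigma$ can be fixed independently of the radius. We may therefore also assume $C_1\|r\|_{L^1}\le\delta$. Add $1_{\{t>0\}}Y\otimes I$ to the current. This adds to $R_2$ a measure on $\{t=0\}$ of mass at most $C\delta$.

**Step 3: change of time.** Let $\Psi(t,x)=((1+2\delta)(t+\theta),x)$. Put $a=(1+2\delta)(1+\partial_t\theta)$ and $\beta=(1+2\delta)\nabla\theta$. Then
$$a\ge1+2\delta+(1+\delta)|\beta|.\tag{6.2}$$
The push-forward $\Psi_\#$ acts on densities by $\mathcal TH=a^{-1}(aH^0+\beta\cdot\vec H,\ \vec H)$. Put $\mathbf u_3=\mathbf u_2\circ\Psi^{-1}$. We examine each part of the current for $t>0$.

- By (6.2), $\mathcal T(1,V)\in\Gamma$ for $|V|\le1$. Hence $\mathcal TK_2\in\mathcal K_n$.
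- At corresponding points, $\partial_t\mathbf u_2=a\,\partial_t\mathbf u_3$ and $\nabla\mathbf u_2=\nabla\mathbf u_3+\partial_t\mathbf u_3\otimes\beta$. With $P$ the Gram matrix of $\partial_t\mathbf u_3$, this gives
$$\mathcal TJ(\mathbf u_2)-J(\mathbf u_3)=(a^2-1-|\beta|^2,\,-2\beta)\otimes P.$$
The right side lies in $\mathcal K_n$ because $a\ge1+|\beta|$.
- By (6.2), $aY^0+\beta\cdot\vec Y\ge|\vec Y|+\delta Y^0$. Hence $\mathcal TY-(\delta Y^0/a,0)\in\Gamma$.
- The remaining part is $Z'=\mathcal TZ+(\delta Y^0I/a,0)$. Since $Z\in\mathcal M_n$,
$$\pm Z'^j\le Z^0/a,\qquad Z'^0\ge\tfrac\delta2Z^0+\delta Y^0I/a.$$
Either alternative in Lemma 6 gives $Z'^0\ge NZ^0/a$. So $Z'\in\mathcal K_n$ by Lemma 1(3).

We have $\Psi(W)\supset W$, and $\Psi$ maps $\{t\ge0\}$ into itself. Moreover $\Psi_*[\mathbf f,\partial_t\mathbf u_2]=[\mathbf f\circ\Psi^{-1},\partial_t\mathbf u_3]$. The map $\Psi$ moves points of $\bar Q$ only in time, and by at most $C\delta$. Therefore
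$$\operatorname{div}(J(\mathbf u_3)+K_3)=[\mathbf f,\partial_t\mathbf u_3]+R_3\ \text{ in }W,\qquad\|R_3\|+\|\mathbf u_3-\mathbf u\|_{L^2(Q)}\le C\delta.$$
Here $K_3$ is a $\mathcal K_n$-valued measure, and $C$ does not depend on $\delta$.

The function $\mathbf u_3$ is smooth and vanishes near $t=0$ and near $\partial\Omega$, so it lies in $X_0^n$. Proposition 3 gives an attainable $S'$ with $\|S'\mathbf f-S\mathbf f\|_{L^2(Q)}\le C\sqrt\delta$.

Apply this to the first $n$ members of a dense sequence of smooth forces, with errors tending to zero. By uniform boundedness, $S$ is a weak limit of attainable responses. It is therefore attainable. ∎

## 7. Causality and passivity are not enough: proof of Theorem D

Let $A'$ be a symmetric tensor with $A'(\xi)\ge0$ for all real $\xi$. We do not assume $A'\ge0$. Let $\mathcal L'$ and $J'$ be its wave operator and energy current. Define
$$\mathcal G'w(t)=\Big(\int_0^t\cos\big((t-s)\sqrt{A'(-i\nabla)}\big)\,w(s)\,ds\Big)\Big|_\Omega.$$
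This is the velocity of the solution of $\mathcal L'\phi=w$ in the whole space. It is a Volterra operator, and hence a law.

The multiplier $\cos(t\sqrt{A'(\xi)})$ is entire in $\xi$ and is a contraction for real $\xi$. Its norm is at most $e^{c'|t||\xi|}$, where $c'^2=\sup\{\|A'(\xi)\|:\xi\in\mathbb C^N,\ |\xi|=1\}$. By the Paley–Wiener theorem, it propagates at speed at most $c'$. This gives the first inequality of (1.3) at speed $c'$.

For the second inequality, finite speed allows us to restrict $w$ to the truncated cone. The integral is then the total energy of $\phi$ at time $s$, which is nonnegative by Plancherel's theorem.

**Proposition 7.** *If $\mathcal G'$ is completely passive at speed $c$, there are finitely many linear forms $\lambda_i$ and vectors $V_i$ with $|V_i|\le c$ such that*
$$J'(p\otimes\zeta)=\sum_i\lambda_i(p\otimes\zeta)^2\,(1,V_i)\qquad\text{for all }p,\zeta.\tag{7.1}$$

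*Proof.* **A universal current.** For $\phi\in C_c^\infty(Q)^m$ we have $\mathcal G'\mathcal L'\phi=\partial_t\phi$. By (1.4) and Lemma 2, every tuple $\boldsymbol\phi$ has a $\mathcal K_n^c$-valued measure with the same divergence as $J'(\boldsymbol\phi)$.

Applying this to a basis, we obtain on each finite-dimensional space of test functions a measure-valued quadratic map $\phi\mapsto K[\phi]$ with
$$\operatorname{div}K[\phi]=\operatorname{div}J'(\phi).\tag{7.2}$$
Testing with functions of $t$ shows that $K^0[\phi]$ and $J'^0(\phi)$ have the same time marginal. In particular the mass of $K[\phi]$ is bounded independently of the space.

Take a weak-$*$ limit along an ultrafilter refining the inclusion order on these spaces. This gives a quadratic map on all test functions. It satisfies (7.2), and its restriction to each $n$-tuple is $\mathcal K_n^c$-valued.

The measure $K[\phi]$ vanishes outside the time interval spanned by $\operatorname{supp}\phi$. Test (7.2) with $x_j\vartheta(t)$, where $\vartheta=1$ on that interval. Together with the equality of time marginals, this gives
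$$K[\phi](W)=\int J'(\phi).\tag{7.3}$$

**Locality.** Suppose $\phi$ is supported in the ball of radius $r$ about $(t_0,x_0)$. Test (7.2) with
$$(T-t)\,\varsigma\Big(\sqrt{|x-x_0|^2+r^2}-2r-c(t-t_0+r)\Big),$$
where $\varsigma$ is smooth, nondecreasing, and zero exactly on $(-\infty,0]$. This function vanishes near $\operatorname{supp}\phi$. Since $|\vec K|\le cK^0$, we get $\int\varsigma\,dK^0[\phi]\le0$. Hence $K[\phi]$ is supported within distance $Cr$ of $(t_0,x_0)$.

For each Borel set $E$, the map $\phi\mapsto K^0[\phi](E)^{1/2}$ is a seminorm. Using fine partitions of unity, we deduce that $\operatorname{supp}K[\phi]\subset\operatorname{supp}\phi$ for every $\phi$.

The quadratic forms $cK^0\pm K^j$ are nonnegative. By Cauchy–Schwarz, the restriction of $K[\phi]$ to an open set therefore depends only on the restriction of $\phi$. So $K[\phi]$ is defined locally in $Q$ for every smooth $\phi$.

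Let $Q_i$ be a cube of side $h$ whose double $2Q_i$ lies in $Q$. A cutoff and (7.3) give
$$K^0[\phi](Q_i)\le C\int_{2Q_i}\big(|\partial\phi|^2+h^{-2}|\phi|^2\big).\tag{7.4}$$

**Averaging.** Fix $\chi\in C_c^\infty(Q)$ with $\int\chi^2=1$. Tile space-time by half-open cubes $Q_i$ of side $h$ and centres $z_i$. For $F\in\mathbb R^{m\times(1+N)}$ put
$$k_h(F)=\sum_i\chi(z_i)^2\,K[F(z-z_i)](Q_i).$$
This quadratic map is an element of $\mathcal K^c_{m(1+N)}$. By (7.4), it stays bounded as $h\to0$.

Put $\varepsilon=\sqrt h$, and let
$$\phi_1=\varepsilon\chi\,p\sin(\zeta\cdot z/\varepsilon),\qquad\phi_2=\varepsilon\chi\,p\cos(\zeta\cdot z/\varepsilon).$$
On $2Q_i$ we have
$$\phi_1=\phi_1(z_i)+\chi(z_i)\cos(\zeta\cdot z_i/\varepsilon)\,(p\otimes\zeta)(z-z_i)+\psi_i,$$
with $|\partial\psi_i|+h^{-1}|\psi_i|\le C\varepsilon$. The function $\phi_2$ has the analogous expansion.

Sum over the cubes that meet $\operatorname{supp}\chi$. By (7.4), the remainders $\psi_i$ have total $K^0$-mass $O(\varepsilon^2)$. So do the constant terms, which are $O(\varepsilon)$ multiples of the fixed function $p$. By Cauchy–Schwarz,
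$$K[\phi_1](W)+K[\phi_2](W)=k_h(p\otimes\zeta)+O(\varepsilon).$$
By (7.3), the left side tends to $J'(p\otimes\zeta)$. Any limit point of $k_h$ lies in the closed cone $\mathcal K^c_{m(1+N)}$, and this gives (7.1). ∎

**Proof of Theorem D(i).** Take $A'=c^2I$, so that $c'=c$. If $\mathcal G'$ were attainable, Theorem B and Proposition 7 would give (7.1).

For $|\xi|=1$ and $\zeta=(-c,\xi)$ we have $J'(p\otimes\zeta)=2c^2|p|^2(1,c\xi)$. Since $c\xi$ is an extreme point of the ball, $\lambda_i(p\otimes\zeta)=0$ unless $V_i=c\xi$. So for each $p$, the linear form $\zeta\mapsto\lambda_i(p\otimes\zeta)$ vanishes at $(-c,\xi)$ for all unit $\xi$ with at most one exception. These covectors span $\mathbb R^{1+N}$. Hence every $\lambda_i$ is zero, which contradicts (7.1).

**Proof of Theorem D(ii).** The biquadratic form
$$\sum_{i=1}^3p_i^2\xi_i^2-2\sum_{i<j}p_ip_j\xi_i\xi_j+2\big(p_1^2\xi_2^2+p_2^2\xi_3^2+p_3^2\xi_1^2\big)$$
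is nonnegative and is not a sum of squares of bilinear forms (Choi [Ch]). Let $A'(\xi)p\cdot p$ be a positive multiple of it, so small that $c'\le c$. Then $\mathcal G'$ satisfies (1.3) at speed $c$.

Suppose $\mathcal G'$ were attainable for some $A$. By §2, it would be completely passive at some finite speed. The time component of (7.1) at $\tau=0$ would then write Choi's form as a sum of squares of bilinear forms. This is a contradiction. ∎

## References

[ACP] G. Alberti, M. Csörnyei, D. Preiss, Structure of null sets in the plane and applications, *European Congress of Mathematics*, EMS, 2005, 3–22.

[Ag] J. Agler, On the representation of certain holomorphic functions defined on a polydisc, *Oper. Theory Adv. Appl.* 48 (1990), 47–66.

[BC1] M. Briane, J. Casado-Díaz, Increase of mass and nonlocal effects in the homogenization of magneto-elastodynamics problems, arXiv:1806.10998.

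[BC2] M. Briane, J. Casado-Díaz, Homogenization of an elastodynamics system with a strong magnetic field and soft inclusions inducing a viscoelastic effective behavior, arXiv:1910.01328.

[CCMM] J. Casado-Díaz, J. Couce-Calvo, F. Maestre, J. D. Martín-Gómez, Homogenization and correctors for the wave equation with periodic coefficients, *Math. Models Methods Appl. Sci.* 24 (2014), 1343–1388.

[Ch] M.-D. Choi, Positive semidefinite biquadratic forms, *Linear Algebra Appl.* 12 (1975), 95–100.

[CS] M. Camar-Eddine, P. Seppecher, Determination of the closure of the set of elasticity functionals, *Arch. Ration. Mech. Anal.* 170 (2003), 211–245.

[GR] L. Gennaioli, F. Rindler, Concentration phenomena and the Vanishing Mass Conjecture, arXiv:2608.20899.

[JMR] J.-L. Joly, G. Métivier, J. Rauch, Coherent and focusing multidimensional nonlinear geometric optics, *Ann. Sci. École Norm. Sup.* 28 (1995), 51–113.

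[Li] J.-L. Lions, *Contrôlabilité exacte, perturbations et stabilisation de systèmes distribués*, Tome 1, Masson, 1988.

[Na] J. Nash, The imbedding problem for Riemannian manifolds, *Ann. of Math.* 63 (1956), 20–63.

[PW] H. K. Pillai, J. C. Willems, Lossless and dissipative distributed systems, *SIAM J. Control Optim.* 40 (2002), 1406–1430.

[T1] L. Tartar, Compensated compactness and applications to partial differential equations, *Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV*, Pitman, 1979, 136–212.

[T2] L. Tartar, Nonlocal effects induced by homogenization, *Partial Differential Equations and the Calculus of Variations*, Vol. II, Birkhäuser, 1989, 925–938.
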